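\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cT}{\mathcal T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\bR}{\mathbf R}
\newcommand{\tR}{\widetilde{\mathbf R}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\Grs}{\mathsf{Gr}^{\overline\lambda}_\mu}
\newcommand{\Ob}{\overline{\mathbb O_\tau}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sA}{\mathsf A}\newcommand{\sB}{\mathsf B}\newcommand{\sC}{\mathsf C}
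\newcommand{\sE}{\mathsf E}\newcommand{\sF}{\mathsf F}\newcommand{\sH}{\mathsf H}
\newcommand{\ve}{\varepsilon}

\begin{document}
\begin{center}{\Large\bf Capelli minors and the quantum\\ Mirkovi\'c--Vybornov isomorphism}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Webster, Weekes and Yacobi proved that truncated shifted Yangians of type A are isomorphic to parabolic W-algebras, by a map which quantizes the Mirkovi\'c--Vybornov isomorphism. We give a direct proof. The Drinfeld generators go to ratios of Capelli minors of $\gl_N$, the truncation relations become a divisibility property of these minors, and the classical limit is a Schur complement. The construction uses neither the Brundan--Kleshchev presentation of W-algebras nor any classification of highest weights.
\end{abstract}

\section{Introduction}

Mirkovi\'c and Vybornov \cite{MV} found an isomorphism
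\begin{equation}\label{eq:MV}
\mathcal S_\pi\cap\Ob\;\cong\;\Grs .
\end{equation}
The left side is a Slodowy slice in $\gl_N$ cut by a nilpotent orbit closure, and is quantized by a parabolic W-algebra $W(\pi,\fp)$ \cite{L,We}. The right side is a slice in the affine Grassmannian of $PGL_n$, and is quantized by a truncated shifted Yangian $Y^\lambda_\mu$ \cite{KWWY,KMWY}. Our purpose is to give a short proof of the following theorem of Webster, Weekes and Yacobi \cite[Theorem 4.3]{WWY}.

\begin{itheorem}[Theorem \ref{thm:main}]\label{thm:A}
For all dominant $\lambda\geq\mu$ there is an isomorphism of filtered algebras $Y^\lambda_\mu\cong W(\pi,\fp)$. It respects parameters, Gelfand--Tsetlin subalgebras and highest weights. Its classical limit is \eqref{eq:MV}, in the form given by Cautis and Kamnitzer.
\end{itheorem}

The proof in \cite{WWY}, the only one we know of, has two stages. The case $\lambda=N\varpi_1$ is translated from the presentation of finite W-algebras by Brundan and Kleshchev \cite{BK2,BK3}. For general $\lambda$, two ideals of the finite W-algebra are compared through their highest weight modules. This takes localization, $B$-algebras and a theorem of Hikita on one side, and product monomial crystals on the other.

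We treat all $\lambda$ at once by a formula. Draw $\pi$ as a right-justified diagram, whose boxes index the rows and columns of the matrix $u-(e_{xy})$ over $U(\gl_N)$. Let $\sA_k(u)$ be the Capelli minor which omits, for each $j>k$, the matrix row of the leftmost box in row $j$ of $\pi$ and the matrix column of the rightmost one. Let $\sB_k(u)$ and $\sC_k(u)$ be the neighbouring minors defined in Section \ref{sec:minors}.

\begin{itheorem}[Theorem \ref{thm:main}, part (a)]
The isomorphism of Theorem \ref{thm:A} sends $E_k(u)$ to $\sA_k(u)^{-1}\sB_k(u)$, and $F_k(u)$ to the part of $\sC_k(u)\sA_k(u)^{-1}$ with negative powers of $u$.
\end{itheorem}

Three properties of minors make this a homomorphism. Drinfeld's relations between them persist when rows and columns refer to unrelated bases (Section \ref{sec:rel}). Laplace expansion shows that the formula produces Whittaker vectors (Section \ref{sec:whit}). In the parabolic quotient the minors acquire a central factor, which gives the truncation (Section \ref{sec:trunc}). The symbol of the homomorphism is then seen to be \eqref{eq:MV}, and this proves bijectivity (Section \ref{sec:cl}).

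\begin{remark}\hfill
\begin{enumerate}
\item We quote Drinfeld's minor formulas for the ordinary Yangian, the classical isomorphism \eqref{eq:MV}, and the known descriptions of the two classical limits (Theorems \ref{thm:Y} and \ref{thm:W}). All are inputs to \cite{WWY} as well. The classification of highest weights in \cite{KTWWY} enters only after the isomorphism is proved, to list the weights it matches.
\item The closest earlier construction is that of De Sole, Kac and Valeri \cite{DKV}. They apply a quasideterminant of the Capelli matrix to the Whittaker vector, working in a completion, and obtain a Yangian-type operator for the longest rows of $\pi$; see also \cite{DFV}. Gauss decomposition of non-monic Lax matrices is used for antidominant shifts in \cite{FPT}. Lemma \ref{lem:div} is the easy half of a theorem of Oshima \cite{O}. The idea of testing the classical limit on birational coordinates comes from \cite{WWY}.
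\end{enumerate}
\end{remark}

\subsection{Notation}
The ground field is $\C$. We write $a_{ij}$ for the Cartan matrix of type A, and $[x,y]_+=xy+yx$. For a series $f(u)=\sum f^{(r)}u^{-r}$ put $f(u)_-=\sum_{r\geq1}f^{(r)}u^{-r}$. Degrees and symbols of series are taken with $\deg u=1$.

\subsection{Combinatorial data}
Fix dominant coweights $\lambda\geq\mu$ of $\mathfrak{sl}_n$. In the indexing of \cite{WWY},
\[
\lambda=\sum\lambda_k\varpi_{n-k},\qquad \mu=\sum\mu_k\varpi_{n-k},\qquad \lambda-\mu=\sum m_k\alpha_{n-k},\qquad N=\sum(n-k)\lambda_k .
\]
Define $\pi=(0\leq p_1\leq\dots\leq p_n)$ by $p_{k+1}-p_k=\mu_k$ and $\sum p_k=N$. Let $n_0$ be the number of zero parts, and put $N_k=p_1+\dots+p_k$, with $N_k=0$ for $k\leq0$.

Cut $\{1,\dots,N\}$ into consecutive blocks $\beta$ of sizes $\ell_\beta$, with $\lambda_k$ blocks of size $n-k$. Let $\fp\subset\gl_N$ be the block upper triangular subalgebra, and $\tau$ the transpose of the partition $(\ell_\beta)$. Let $S=\C[z_\beta]$ with $\deg z_\beta=1$, and let $S_+$ be its augmentation ideal. The group $\Theta=\prod S_{\lambda_k}$ permutes blocks of equal size, and $S^\Theta$ is generated by the coefficients of
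\[
R_k(u)=\prod_{\ell_\beta=n-k}(u-z_\beta).
\]
A \emph{set of parameters} $\bR$ is a character of $S^\Theta$, recorded by the multisets $\bR_k=\{2z_\beta:\ell_\beta=n-k\}$. The \emph{string} of $\beta$ is $2z_\beta+\ell_\beta-1,\,2z_\beta+\ell_\beta-3,\dots,2z_\beta-\ell_\beta+1$. The union $\tR$ of all strings is a set of parameters for $N\varpi_1$.

\section{The Yangian side}

\subsection{Truncated shifted Yangians}
The shifted Yangian $Y_\mu$ is generated by the coefficients of series
\[
H_k(u)=u^{\mu_k}+\cdots,\qquad E_k^+(u)=E_k(u)=\sum_{r\geq1}E_k^{(r)}u^{-r},\qquad E^-_k(u)=F_k(u)=\sum_{r\geq1}F_k^{(r)}u^{-r},
\]
for $1\leq k<n$. Its relations involve three groups of expressions:
\begin{gather}
\begin{gathered}{}
[H_i(u),H_j(v)],\qquad [E^\pm_i(u),E^\pm_j(v)]\quad(|i-j|>1),\\
[E_i^\pm(u),[E^\pm_i(u'),E^\pm_j(v)]]+(u\leftrightarrow u')\quad(|i-j|=1);
\end{gathered}\label{eq:Y1}\\[4pt]
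\begin{gathered}
(u-v)[E_i(u),F_j(v)]-\delta_{ij}H_i(v),\\
(u-v)[H_i(u),E^\pm_j(v)]\mp\tfrac{a_{ij}}2[H_i(u),E_j^\pm(v)]_+;
\end{gathered}\label{eq:Y2}\\[4pt]
(u-v)[E^\pm_i(u),E^\pm_j(v)]\mp\tfrac{a_{ij}}2[E^\pm_i(u),E_j^\pm(v)]_+ .\label{eq:Y3}
\end{gather}
The expressions \eqref{eq:Y1} are set to zero. The coefficient of $u^{-r}v^{-s}$ is set to zero in \eqref{eq:Y2} for $s\geq1$, and in \eqref{eq:Y3} for $r,s\geq1$. Raising the superscripts of $F_k$ and $H_k$ by $\mu_k$ identifies $Y_\mu$ with the subalgebra of the Yangian used in \cite{KWWY,WWY}; see \cite[\S3]{FKPRW}.

The filtration has $\deg E_k^{(r)}=r$ and $\deg F_k^{(r)}=\deg H_k^{(r)}=r+\mu_k$. It is defined by a PBW basis in iterated commutators of generators, where each commutator lowers the degree by one.

Define series $A_k(u)=u^{m_k}+\cdots$ over $Y_\mu\otimes S^\Theta$, with $A_0=A_n=1$, by
\begin{equation}\label{eq:HA}
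H_k(u)=R_k(u)\,\frac{A_{k-1}(u-\frac12)\,A_{k+1}(u-\frac12)}{A_k(u)\,A_k(u-1)} .
\end{equation}
Over any commutative $\C$-algebra these equations determine the monic series $A_k$, including their degrees, one order at a time, because the Cartan matrix is invertible.

The \emph{truncated shifted Yangian} $Y^\lambda_\mu$ is the quotient of $Y_\mu\otimes S^\Theta$ by the relations $A_k(u)_-=0$. Its Gelfand--Tsetlin subalgebra is generated by $S^\Theta$ and the coefficients of the $A_k$. We write $Y^\lambda_\mu(\bR)$ for its specialization at $\bR$, and $Y_S=Y^\lambda_\mu\otimes_{S^\Theta}S$.

\subsection{Functions on slices}
Let $\Gr_\mu$ be the orbit of $t^{w_0\mu}=\operatorname{diag}(t^{p_1},\dots,t^{p_n})$ under $G_1[[t^{-1}]]$, where $G=SL_n$. Then $\Grs=\Gr_\mu\cap\overline{\Gr^\lambda}$ is an irreducible affine variety. For a matrix $g$, let $\delta_k(g)$ be the leading principal minor of size $k$. Let $\delta_k^+(g)$ be the same minor with row $k$ replaced by row $k+1$.

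\begin{theorem}\label{thm:Y}\hfill
\begin{enumerate}
\item[(a)] \cite[\S3]{KWWY} There is a Poisson isomorphism $\gr Y_\mu\cong\C[\Gr_\mu]$. At $g\in G_1[[t^{-1}]]t^{w_0\mu}$, the symbols of $H_k(t)$ and $E_k(t)$ take the values $\delta_{k-1}\delta_{k+1}/\delta_k^2$ and $\delta_k^+/\delta_k$.
\item[(b)] \cite{KMWY} The ideal of $\Grs$ is Poisson generated by the symbols, taken modulo $S_+$, of the coefficients of the $A_k(u)_-$.
\item[(c)] \cite[Theorem 2.8]{BF}, \cite[\S2]{BFN} The symbols of the $H_k^{(r)}$ and $E_k^{(r)}$ generate the function field of $\Grs$.
\end{enumerate}
\end{theorem}

Part (c) expresses the birationality of $\Grs$ with a zastava space, on which the coefficients of the polynomials $A_k$ and $A_kE_k$ are the usual birational coordinates.

\section{The W-algebra side}

\subsection{Finite W-algebras}
Let $V$ have a basis $\ve_x$ indexed by the boxes $x=(i,a)$ of $\pi$, where $0\leq a<p_i$. We call $|x|=a$ the \emph{level} of $x$; it is the distance from the right end of the row. We call $(i,p_i-1)$ the \emph{last} box of row $i$. Put $U=U(\gl(V))$ and $e_{xy}=\ve_x\otimes\ve_y^*$. Let $e$ be the nilpotent which sends $\ve_{(i,a)}$ to $\ve_{(i,a+1)}$ and kills last boxes. Set
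\[
\chi=\operatorname{tr}(e\,\cdot),\qquad \fm=\operatorname{span}\{e_{xy}:|x|<|y|\},\qquad \fm_\chi=\{m-\chi(m):m\in\fm\},\qquad Q=U/U\fm_\chi .
\]
The \emph{finite W-algebra} $W(\pi)\subset Q$ consists of the vectors killed by $\fm_\chi$. It acts on $Q$ on the right, commuting with $U$. The Kazhdan filtration is given by $\deg e_{xy}=1+|x|-|y|$, and $\gr W(\pi)=\C[e+\fm^\perp]^M$ with $M=\exp\fm$ \cite{GG}, \cite[\S8]{BK2}.

Let $\cT$ be the set of $X\in e+\fm^\perp$ which agree with $e$ on all boxes except the last ones. For any $X\in e+\fm^\perp$, the vectors $X^a\ve_{(i,0)}$ with $a<p_i$ form a basis that differs from the standard one by an element of $M$. Hence $M\times\cT\cong e+\fm^\perp$ and $\gr W(\pi)=\C[\cT]$. The Slodowy slice $\mathcal S_\pi$ is another section of this action, so we may use $\cT$ in its place.

For $X\in\cT$ define an $n\times n$ polynomial matrix $g_X$ by
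\[
X\ve_{(j,p_j-1)}=-\sum_{i}\sum_{s<\min(p_i,p_j)}g^s_{ij}\,\ve_{(i,s)},\qquad g_X(t)_{ij}=\delta_{ij}t^{p_j}+\sum_s g_{ij}^st^s .
\]

\subsection{Parabolic W-algebras}
Number the boxes $1,\dots,N$ in any way. If the block $\beta$ is $\{o_\beta+1,\dots,o_\beta+\ell_\beta\}$, put
\[
\nu_\beta=z_\beta+o_\beta-\tfrac12(N-\ell_\beta).
\]
These values define a character $\nu\colon\fp\to S$, and $z_\beta$ is the mean of $\nu+\rho$ over $\beta$. Let $\cD(\fp)$ be the image of $U\otimes S$ in the endomorphisms of $U\otimes_{U(\fp)}S$. By \cite{BB} this is the algebra of global sections of the universal sheaf of twisted differential operators on the partial flag variety of $\fp$, called $A(\fp)$ in \cite{WWY}.

The group $\Theta$ acts on $\cD(\fp)$, fixing the image of $U$ and permuting the $z_\beta$. Put
\[
\cD(\pi,\fp)=\big(\cD(\fp)/\cD(\fp)\fm_\chi\big)^\fm,\qquad W(\pi,\fp)=\cD(\pi,\fp)^\Theta .
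\]
Since $\Theta$ is finite, $W(\pi,\fp)$ is also the reduction of $\cD(\fp)^\Theta$. It is the \emph{parabolic W-algebra} of \cite{WWY}, and $W(\pi,\fp)_\bR$ denotes its specialization. For $\lambda=N\varpi_1$ we have $\cD(\fp)^\Theta=U$ and $W(\pi,\fp)=W(\pi)$.

\begin{theorem}[{\cite[\S5.2]{L}, \cite{We}}]\label{thm:W}
The algebra $\gr\cD(\pi,\fp)$ is a free graded $S$-module, and its quotient by $S_+$ is $\C[\cT\cap\Ob]$. The natural map from $\gr W(\pi)=\C[\cT]$ to this quotient is restriction of functions.
\end{theorem}

For $e=0$ this combines \cite{BB} with the normality of $\Ob$ \cite{KP}. The general case is its restriction to a transverse slice.

\subsection{Capelli minors}\label{sec:minors}
For $\eta\in V$ and $\xi\in V^*$ put $L(\eta,\xi;u)=u\langle\xi,\eta\rangle-\eta\otimes\xi\in U[u]$. Capelli minors have two standard expansions \cite[\S1.6]{Mo}:
\begin{align}
\Delta^\circ(\eta_1,\dots,\eta_m;\xi_1,\dots,\xi_m;u)
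&=\sum_\sigma(-1)^\sigma L(\eta_{\sigma1},\xi_1;u)\cdots L(\eta_{\sigma m},\xi_m;u+m-1)\label{eq:col}\\
&=\sum_\sigma(-1)^\sigma L(\eta_1,\xi_{\sigma1};u+m-1)\cdots L(\eta_m,\xi_{\sigma m};u).\label{eq:row}
\end{align}
Thus $\Delta^\circ$ is a $GL(V)$-equivariant map $\wedge^mV\otimes\wedge^mV^*\to U[u]$. We recentre it by $\Delta(u)=\Delta^\circ(u+1-\frac m2)$.

For sets $I$ and $J$ of boxes, $\Delta_{I,J}$ denotes the minor on the $\ve_x$ with $x\in I$ (the rows) and the $\ve_y^*$ with $y\in J$ (the columns), taken up to sign. Its degree is at most
\[
d(I,J)=\sum_{x\in I}(|x|+1)-\sum_{y\in J}|y| .
\]
Its symbol in this degree is the function $X\mapsto\det\langle\ve^*_y,(u-X)\ve_x\rangle$.

We now choose bases $(\eta_k)$ of $V$ and $(\xi_k)$ of $V^*$, indexed by $n-N<k\leq n$. For $k\leq n_0$, the pairs $(\eta_k,\xi_k)$ are the pairs $(\ve_{(i,a)},-\ve^*_{(i,a+1)})$ in any order. For $k>n_0$ take $(\eta_k,\xi_k)=(\ve_{(k,p_k-1)},\ve^*_{(k,0)})$. Define
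\[
\sA_k=\Delta(\eta_{\leq k};\xi_{\leq k}),\qquad
\sB_k=\Delta(\eta_{\leq k};\xi_{<k},\xi_{k+1}),\qquad
\sC_k=\Delta(\eta_{<k},\eta_{k+1};\xi_{\leq k}),
\]
with $\sA_k=1$ for $k\leq n-N$. The degree $d(I,J)$ of $\sA_k$ is $N_k$. For $n_0<k<n$, the degrees of $\sB_k$ and $\sC_k$ are $N_k$ and $N_k+\mu_k$.

\begin{lemma}\label{lem:schur}
At $X\in\cT$, the symbol of $\sA_k$ is $1$ for $k\leq n_0$. For $k>n_0$, the symbols of $\sA_k$ and $\sB_k$ are $\delta_k(g_X(u))$ and $\delta_k^+(g_X(u))$.
\end{lemma}
\begin{proof}
For $k\leq n_0$, the vector $(u-X)\eta_k$ has the form $u\ve_{(i,a)}-\ve_{(i,a+1)}$. So the corresponding block of the matrix $\langle\xi_l,(u-X)\eta_k\rangle$ is unitriangular in a suitable order. Clearing the other rows with these replaces $\ve_{(i,a)}$ by $u^a\ve_{(i,0)}$. For $j>n_0$ this turns $(u-X)\eta_j$ into $\sum_ig_X(u)_{ij}\,\ve_{(i,0)}$. The Schur complement is therefore the transpose of $g_X(u)$, with its leading $n_0\times n_0$ identity block removed.
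\end{proof}

\section{The quantized isomorphism}

\subsection{The main theorem}
We use the classical isomorphism in the following form.

\begin{theorem}[{\cite{MV}, \cite[\S3.3]{CK}}]\label{thm:MV}
The map $\kappa\colon X\mapsto g_X(t)\,\C[[t]]^n$ is an isomorphism $\cT\cap\Ob\to\Grs$. Its inverse sends a lattice $\Lambda$ to the action of $t$ on $\C[[t]]^n/\Lambda$.
\end{theorem}

Consider the series
\begin{equation}\label{eq:HEF}
\begin{gathered}
\sH_k(u)=\frac{\sA_{k-1}(u-\frac12)\sA_{k+1}(u-\frac12)}{\sA_k(u)\sA_k(u-1)},\\
\sE_k(u)=\sA_k(u)^{-1}\sB_k(u),\qquad \sF_k(u)=\sC_k(u)\sA_k(u)^{-1}.
\end{gathered}
\end{equation}
We will see that their coefficients act on $Q$, and that the coefficients of $\sA_k(u)\cdot1$ lie in $W(\pi)$. The Gelfand--Tsetlin subalgebra of $W(\pi,\fp)$ is generated by the images of the latter and by $S^\Theta$; see also Remark \ref{rem:BK}.

\begin{theorem}\label{thm:main}\hfill
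\begin{enumerate}
\item[(a)] There is a homomorphism $\phi\colon Y_\mu\to W(\pi)$ with
\[
H_k(u)\mapsto\sH_k(u)\cdot1,\qquad E_k(u)\mapsto\sE_k(u)\cdot1,\qquad F_k(u)\mapsto\sF_k(u)_-\cdot1,
\]
except that $E_k,F_k\mapsto0$ when $p_k=0$. It induces an isomorphism of filtered $S^\Theta$-algebras $\Phi\colon Y^\lambda_\mu\to W(\pi,\fp)$, which identifies the Gelfand--Tsetlin subalgebras. In particular $Y_\mu^{N\varpi_1}\cong W(\pi)$. For every $\bR$ there is a commutative square with surjective vertical maps
\[
\begin{array}{ccc}
Y_\mu^{N\varpi_1}(\tR)&\xrightarrow{\ \sim\ }&W(\pi)_{\tR}\\
\downarrow&&\downarrow\\
Y^\lambda_\mu(\bR)&\xrightarrow{\ \sim\ }&W(\pi,\fp)_\bR .
\end{array}
\]
\item[(b)] For every $\bR$ the classical limit of $\Phi$ is $\kappa^*$. In particular $\kappa$ is Poisson.
\item[(c)] $\Phi$ matches highest weight modules. It induces a bijection between $\cB(\bR)_\mu$ and the overshadowing tableaux of shape $\pi$, which is the restriction of the bijection for $\tR$. (The terms are defined in Section \ref{sec:hw}.)
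\end{enumerate}
\end{theorem}

The rest of this section constructs $\Phi$. Section \ref{sec:cl} proves that it is bijective.

\subsection{Proof of Theorem \ref{thm:main}(a): The Drinfeld relations}\label{sec:rel}
To invert $\sA_k$ we perturb the Kazhdan filtration. Give $e_{xy}-\chi(e_{xy})$ the \emph{order} $\deg e_{xy}-\frac13$, and give four central variables $u,u',v,v'$ the order $1$.

A commutator of two of these generators has smaller order than their product. Indeed, its linear term loses $\frac23$, and a constant term occurs only when the two degrees add up to $1$. By PBW, the associated graded ring of $U[u^{\pm1},u'^{\pm1},v^{\pm1},v'^{\pm1}]$ for the order filtration is therefore a commutative domain.

Let $\cR$ be the completion of this algebra: it consists of the formal sums of PBW monomials whose orders tend to $-\infty$. It is a domain. The coefficients of its elements, as series in the central variables, lie in the corresponding completion $\widehat U$ of $U$.

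The PBW monomials that form a basis of $Q$ have nonnegative order. So an element of $U$ of negative order kills $1\in Q$, and any given vector is killed by all elements of sufficiently negative order. Hence $\widehat U$ acts on $Q$, commuting with the right action of $W(\pi)$.

For $c\in\C$, the entry $L(\ve_x,\ve_y^*;u+c)$ equals $u\delta_{xy}-\chi(e_{xy})$ plus terms of order less than $\deg e_{xy}$. Therefore
\begin{equation}\label{eq:lead}
\Delta_{I,J}(u+c)=(\text{its symbol evaluated at }X=e)+(\text{terms of order}<d(I,J)).
\end{equation}
Since $g_e=\operatorname{diag}(t^{p_i})$, Lemma \ref{lem:schur} gives
\begin{equation}\label{eq:monic}
\sA_k(u+c)=u^{N_k}\big(1+\text{negative order}\big),\qquad \operatorname{ord}\sB_k(u)<N_k\quad(n_0<k<n).
\end{equation}
Thus $\sA_k(u+c)$ is invertible in $\cR$. Formula \eqref{eq:HEF} now defines $\sH_k\in\cR$ for $k<n$, and $\sE_k,\sF_k\in\cR$ for $n-N<k<n$.

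\begin{proposition}\label{prop:rel}
The coefficients of the $\sA_k$ commute with each other. When $\sH,\sE,\sF$ are substituted for $H,E,F$, the following hold in $\cR$:
\begin{itemize}
\item the expressions \eqref{eq:Y1} vanish;
\item each expression $\Xi$ in \eqref{eq:Y2} satisfies $\Xi(u,v)=\Xi(u,v')$;
\item each expression $\Xi$ in \eqref{eq:Y3} satisfies $\Xi(u,v)-\Xi(u,v')-\Xi(u',v)+\Xi(u',v')=0$.
\end{itemize}
\end{proposition}

\begin{proof}
We first prove these identities for other choices of the two bases. In Steps 1 and 2 the ground field is any extension of $\C$, and all series are expanded in the usual way in $u^{-1},u'^{-1},v^{-1},v'^{-1}$.

\emph{Step 1: dual bases.} In this case the $\sA_k$ commute, and \eqref{eq:HEF} satisfies the relations of the unshifted Yangian $Y(\mathfrak{sl}_N)$. This is Drinfeld's formula \cite{Dr} followed by the evaluation map. In the notation of \cite[Theorems 5.2, 8.7 and Remark 5.12]{BK1}, our series are $D_m^{-1}D_{m+1}$, $E_m$, $F_m$ evaluated at $-u-\frac m2$, where $m=N-n+k$. No positive power of $v$ occurs in \eqref{eq:Y2}, and none of $u$ or $v$ in \eqref{eq:Y3}. So the relations are equivalent to the stated identities.

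The only nonconstant series not covered is $\sH_{n-N}=u-e_{11}$, in the matrix units of the dual bases. It commutes with everything except the first $\sE$ and $\sF$. For those, the second expression in \eqref{eq:Y2} equals $-e_{12}$ and $e_{21}$ respectively, which do not depend on $v$.

\emph{Step 2: bases whose pairing matrix has nonzero leading principal minors.} Triangular changes of both bases make them dual. By multilinearity, such changes multiply each $\sA_k$ by a nonzero scalar and have the effect
\[
\sE_k\mapsto c\,\sE_k+b,\qquad \sF_k\mapsto c'\,\sF_k+b',\qquad \sH_k\mapsto cc'\,\sH_k
\]
for scalars depending on $k$. These substitutions preserve all the identities.

\emph{Step 3: our bases.} Replace $\xi_k$ by $\xi_k+\zeta\eta_k^*$, where $(\eta_k^*)$ is dual to $(\eta_k)$ and $\zeta$ is an indeterminate. The leading principal minors of the pairing matrix become monic polynomials in $\zeta$. The deformed Capelli minors lie in the Noetherian domain $\mathcal O=U[\zeta,u,u',v,v']$. This ring is contained in the two domains
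\[
\cR_1=\big(U\otimes\C(\zeta)\big)[[u^{-1},u'^{-1},v^{-1},v'^{-1}]][u,u',v,v'],\qquad \cR_2=\cR[[\zeta]],
\]
and the deformed $\sA_k$ are invertible in both. By Step 2 the identities hold in $\cR_1$.

Consider the pairs $(x_1,x_2)\in\cR_1\times\cR_2$ for which there are $s,p\in\mathcal O$ with $s\neq0$ and $sx_1=p=sx_2$. The Ore condition in $\mathcal O$ shows that they form a subring. For sums, take a common left multiple of the denominators. For products, if $sx=p$ and $s'y=p'$, choose $a\neq0$ and $a'$ with $ap=a's'$; then $as\,xy=a'p'$.

This subring contains $\mathcal O$ and the inverses of the $\sA_k$, hence all our expressions. If $x_1=0$ then $p=0$, and so $x_2=0$ because $\cR_2$ is a domain. Thus the identities hold in $\cR_2$. Now set $\zeta=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(a): Whittaker vectors}\label{sec:whit}
Write $\equiv$ for congruence modulo $U\fm_\chi$, coefficient by coefficient. For $l\geq1$, let $J_l$ be the set of boxes of level at least $l$, and put
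\[
I_l=\{(i,a):(i,a+1)\in J_l\},\qquad K_l=I_l\cup J_l .
\]
Then $|I_l|=|J_l|$, and $K_l\setminus I_l$ consists of the last boxes of the rows of length greater than $l$. By \eqref{eq:lead} we have $\Delta^\circ_{I_l,J_l}\equiv\pm1$.

\begin{lemma}\label{lem:block}
Suppose $J\supset J_l$. Put $I_1=I\cap K_l$, $I_2=I\setminus K_l$ and $J_2=J\setminus J_l$. If $|I_1|<|J_l|$ then $\Delta^\circ_{I,J}\equiv0$. If $|I_1|=|J_l|$ then, with $c=|J_2|$,
\[
\Delta^\circ_{I,J}(u)\equiv\pm\Delta^\circ_{I_2,J_2}(u)\,\Delta^\circ_{I_1,J_l}(u+c)\equiv\pm\Delta^\circ_{I_1,J_l}(u+c)\,\Delta^\circ_{I_2,J_2}(u).
\]
\end{lemma}
\begin{proof}
The entries in rows $I_2$ and columns $J_l$ are all $\equiv0$. Moreover, a minor is $\equiv0$ if a whole row or column of its entries is: put that row or column last, and use \eqref{eq:row} or \eqref{eq:col}.

Apply \eqref{eq:col} with the columns $J_l$ last. This gives
\[
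\Delta^\circ_{I,J}(u)=\sum_{I'}\pm\Delta^\circ_{I\setminus I',J_2}(u)\,\Delta^\circ_{I',J_l}(u+c),
\]
and the terms in which $I'$ meets $I_2$ are $\equiv0$. This proves the vanishing and the first congruence. Similarly, \eqref{eq:row} with the rows $I_2$ last gives $\sum_{J'}\pm\Delta^\circ_{I_1,J\setminus J'}(u+c)\,\Delta^\circ_{I_2,J'}(u)$, and only $J'=J_2$ survives.
\end{proof}

\begin{lemma}\label{lem:inv}
Let $m\in\fm$ and $k>n_0$. Then $[m,\sA_k]\equiv0$, $[m,\sB_k]\equiv0$, and $[m,\sC_k]\equiv P\sA_k$ for some $P\in U[u]$.
\end{lemma}
\begin{proof}
Each of the three minors is a $\Delta_{I,J}$ in which $J$ contains all boxes of positive level and $I$ omits only last boxes. Take $m=e_{xy}$ with $|x|<|y|$. Since $y\in J$, equivariance shows that $[m,\Delta_{I,J}]=0$ unless $x\notin I$ and $y\in I$. In that case it equals $\pm\Delta_{I',J}$ with $I'=(I\cup\{x\})\setminus\{y\}$.

Here $x$ is the last box of some row $j$. Put $l=p_j$, so that $x\notin K_l$ and $y\in K_l$. If $I$ contains the last box of no row longer than row $j$, then $|I'\cap K_l|=|J_l|-1$. Hence $\Delta_{I',J}\equiv0$ by Lemma \ref{lem:block}.

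The $p_i$ are nondecreasing, so the only other case is that of $\sC_k$ with $j=k$ and $p_k<p_{k+1}$. Then $|I'\cap K_l|=|J_l|$. The minor $\sA_k$ has the same columns $J$ and the same rows $I_2$ outside $K_l$ as $\Delta_{I',J}$, and its rows inside $K_l$ are $I_l$. Let $w=u+1-|J|/2$. The first congruence of Lemma \ref{lem:block} gives $\sA_k(u)\equiv\pm\Delta^\circ_{I_2,J_2}(w)$. The second gives
\[
\Delta_{I',J}(u)\equiv\pm\Delta^\circ_{I'\cap K_l,J_l}(w+c)\,\Delta^\circ_{I_2,J_2}(w)\equiv\pm\Delta^\circ_{I'\cap K_l,J_l}(w+c)\,\sA_k(u).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:phi}
The map $\phi$ is a well-defined homomorphism of filtered algebras.
\end{proposition}
\begin{proof}
The elements of $\cR$ whose coefficients all preserve $W(\pi)\subset Q$ form a closed subring. By Lemma \ref{lem:inv} it contains $\sA_k$ and $\sB_k$ for $k>n_0$. For $k\leq n_0$ we have $\sA_k\equiv1$ by \eqref{eq:monic}. So this subring contains the geometric series $\sA_k^{-1}$, every $\sH_k$, and $\sE_k$ for $k>n_0$.

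By \eqref{eq:monic}, $\sA_k(u)\cdot1$ is monic of degree $N_k$ in $u$, and $\sB_k(u)\cdot1$ has smaller degree. Hence $\sH_k(u)\cdot1=u^{\mu_k}+\cdots$, and $\sE_k(u)\cdot1$ has only negative powers of $u$.

Now let $k>n_0$, $q\in W(\pi)$ and $m\in\fm$. The coefficients of $\sA_k(u)^{-1}q$ lie in $W(\pi)$, so Lemma \ref{lem:inv} gives
\[
(m-\chi(m))\,\sF_k(u)\,q=[m,\sC_k(u)]\,\sA_k(u)^{-1}q=P(u)\,q .
\]
The right side is a polynomial in $u$. Therefore $\sF_k^{(r)}$ preserves $W(\pi)$ for $r\geq1$.

An element $x\in\widehat U$ that preserves $W(\pi)$ acts on it as left multiplication by $x\cdot1$. By Proposition \ref{prop:rel}, the coefficients singled out in \eqref{eq:Y1}--\eqref{eq:Y3} vanish in $\widehat U$. Among the $\sF_k^{(r)}$ they involve only those with $r\geq1$. Restricting them to $W(\pi)$ gives the defining relations of $Y_\mu$, apart from those that involve $E_k$ or $F_k$ with $k\leq n_0$. Of these, the only nontrivial one is $\sH_k(v)_-\cdot1=0$. It holds because $\sH_k(v)\cdot1=\sA_{k+1}(v-\frac12)\cdot1$ for such $k$.

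Finally, the degrees of the minors in Section \ref{sec:minors} show that $\phi$ does not raise the degree of any generator. Commutators lower the degree in $W(\pi)$, so $\phi$ is filtered.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}(a): Truncation}\label{sec:trunc}
For $d\geq0$ define
\[
f_d(u)=\prod_\beta\ \prod_{j=1}^{\ell_\beta-d}\Big(u-z_\beta-\frac{\ell_\beta-d}2+j\Big)\in S^\Theta[u].
\]

\begin{lemma}[cf.\ \cite{O}]\label{lem:div}
In $\cD(\fp)[u]$, every minor $\Delta(u)$ of size $N-d$ is divisible by $f_d(u)$.
\end{lemma}
\begin{proof}
Let $v$ be the generator of $U\otimes_{U(\fp)}S$. For $I=\{i_1<\dots<i_{N-d}\}$, formula \eqref{eq:col} gives
\[
\Delta_{I,I}(u)\,v=\prod_{s}\Big(u-\frac{N-d}2+s-\nu_{i_s}\Big)v .
\]
Suppose $I$ omits $d'$ indices before the block $\beta$ and $d''$ inside it. Then $\beta$ contributes the factors $u-z_\beta-\frac{\ell_\beta-d}2+j$ for $1-d'\leq j\leq\ell_\beta-d'-d''$. This range contains $1\leq j\leq\ell_\beta-d$, so the eigenvalue is divisible by $f_d$.

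Let $Z\subset U\otimes S$ be spanned by the coefficients of the remainders, on division by $f_d$, of all minors of size $N-d$. It is $\operatorname{ad}$-stable. Its zero weight space comes from the principal minors, and so kills $v$.

Specialize the $z_\beta$ so that the $\nu_\beta$ are distinct modulo $\mathbb Z$. The generalized Verma module is then simple. The subspace $Zv$ is stable under the Borel subalgebra and has no component of the highest weight. It therefore generates a proper submodule, so $Zv=0$ and $ZUv=UZv=0$. These specializations are Zariski dense and $U\otimes_{U(\fp)}S$ is free over $S$. Hence $Z$ acts on it by zero.
\end{proof}

Thus $\bar A_k(u)=\sA_k(u)/f_{n-k}(u)$ is a monic polynomial over $\cD(\pi,\fp)$ for $0\leq k\leq n$. We have $\bar A_0=1$, and $\bar A_n=1$ because $\deg f_0=N$. For $d=n-k$, cancelling factors block by block gives
\[
\frac{f_{d+1}(u-\frac12)\,f_{d-1}(u-\frac12)}{f_d(u)\,f_d(u-1)}=\prod_{\ell_\beta=d}(u-z_\beta)=R_k(u).
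\]
So the $\bar A_k$ solve \eqref{eq:HA} with $\phi(H_k)$ on the left. By uniqueness of the solution, $A_k(u)$ maps to the polynomial $\bar A_k(u)$. Hence $\phi$ induces a filtered, $S$-linear and $\Theta$-equivariant homomorphism
\[
\Phi_S\colon Y_S\longrightarrow\cD(\pi,\fp).
\]
We define $\Phi$ to be its restriction to $\Theta$-invariants.

\section{The classical limit and highest weights}\label{sec:cl}

\subsection{Completing the proof of Theorem \ref{thm:main}(a) and (b)}
The kernel of the surjection $\gr Y_\mu\to\gr Y_S/(S_+)$ is a Poisson ideal which contains the generators in Theorem \ref{thm:Y}(b). Together with Theorem \ref{thm:W} this gives maps
\[
\C[\Grs]\twoheadrightarrow\gr Y_S/(S_+)\xrightarrow{\ \gr\Phi_S\ }\gr\cD(\pi,\fp)/(S_+)=\C[\cT\cap\Ob].
\]
Call the composite $\psi$. By Lemma \ref{lem:schur}, $\psi$ sends the symbols of $H_k(u)$ and $E_k(u)$ to $\delta_{k-1}\delta_{k+1}/\delta_k^2$ and $\delta^+_k/\delta_k$, evaluated at $g_X(u)$. (For $k\leq n_0$ the latter is zero, as required.) By Theorem \ref{thm:Y}(a), $\kappa^*$ does the same.

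So $\psi$ and $\kappa^*$ agree on a subalgebra $C$, whose fraction field is that of $\Grs$ by Theorem \ref{thm:Y}(c). Given $f\in\C[\Grs]$, choose $c\neq0$ in $C$ with $cf\in C$. Then $\kappa^*(c)\big(\psi(f)-\kappa^*(f)\big)=0$. Since $\kappa^*$ is an isomorphism of domains, we conclude that $\psi=\kappa^*$.

Both displayed maps are therefore isomorphisms. By the graded Nakayama lemma, $\gr\Phi_S$ is surjective. Its target is free over $S$, so its kernel is a direct summand that vanishes modulo $S_+$, and is thus zero. Hence $\Phi_S$ is an isomorphism of filtered algebras. So are $\Phi$ and all its specializations. By freeness over $S$, the associated graded map of each specialization is $\psi=\kappa^*$. This proves (b).

The Gelfand--Tsetlin subalgebras correspond because $\Phi(A_k)=\sA_k/f_{n-k}$ with $f_{n-k}\in S^\Theta[u]$. The Capelli determinant $\sA_n$ maps to $f_0$, whose roots are $\frac12(a-1)$ for $a\in\tR$. So $W(\pi)\to W(\pi,\fp)_\bR$ factors through $W(\pi)_{\tR}$. The isomorphisms for $N\varpi_1$ and for $\lambda$ come from the same map $\phi$. This gives the commutative square, whose left arrow is induced by the identity of $Y_\mu$, and finishes (a). \qed

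\subsection{Proof of Theorem \ref{thm:main}(c): Highest weights}\label{sec:hw}
On either side, a \emph{highest weight vector} is a generator of a module which is killed by all $E_k^{(r)}$ and is an eigenvector for the Gelfand--Tsetlin subalgebra. These notions correspond under $\Phi$, so it remains to match the labels.

A \emph{tableau} $T$ of shape $\pi$ is a list of multisets $T_k$ of $p_k$ complex numbers. It labels the weight
\begin{equation}\label{eq:tab}
\sA_k(u)\mapsto\prod_{a\in T_1\cup\dots\cup T_k}\Big(u-\frac{a-n+k-1}2\Big),\qquad 1\leq k\leq n .
\end{equation}
Following \cite{WWY}, call $T$ \emph{overshadowing} if its entries can be divided into the strings of $\bR$ so that each string, read in decreasing order, lies in strictly increasing rows. For $\tR$ the strings are singletons, and every tableau with content $\tR$ qualifies.

On the Yangian side, a monomial $\prod y_{k,c}^{\,n_{k,c}}$ labels the weight $H_k(u)\mapsto\prod_c(u-\frac c2)^{n_{k,c}}$. By \cite[Theorem 1.3]{KTWWY}, the highest weights of $Y^\lambda_\mu(\bR)$ form the set $\cB(\bR)_\mu$. This consists of the monomials in the product $\prod_k\prod_{c\in\bR_k}\cB(y_{k,c})$ of fundamental crystals which have total degree $\mu_k$ in the variables $y_{k,\bullet}$ for each $k$.

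Substituting \eqref{eq:tab} into $\sH_k$ gives the monomial
\[
y_T=\prod_j\prod_{a\in T_j}y_{j-1,\,a-n+j}\;y_{j,\,a-n+j-1}^{-1},\qquad y_{0,c}=y_{n,c}=1 .
\]
In the standard column realization of the fundamental crystals \cite{N}, the elements of $\cB(y_{n-\ell,c})$ are these products for the string $c+\ell-1,\dots,c-\ell+1$ placed in strictly increasing rows. The degree condition says that the resulting tableau has shape $\pi$. So $\cB(\bR)_\mu$ is the set of $y_T$ with $T$ overshadowing.

The eigenvalues of the $\sH_k$ and of $\sA_n=f_0$ determine those of all $\sA_k$, and these determine $T$. Hence the highest weights of $W(\pi,\fp)_\bR$ are exactly the overshadowing tableaux, and $T\mapsto y_T$ is the required bijection. Its formula does not depend on $\lambda$, so it is compatible with passing to $\tR$. \qed

\begin{remark}\label{rem:BK}
In \cite{WWY}, the Gelfand--Tsetlin subalgebra and the highest weight vectors of $W(\pi)$ are defined through the generators of Brundan and Kleshchev. These give the same notions as ours; the comparison is not used above.

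After $u\mapsto-u$, their generators have the same symbols as ours \cite[\S5.4]{WWY}. So the two isomorphisms $Y_\mu^{N\varpi_1}\cong W(\pi)$ differ by a filtered automorphism $\theta$ with $\gr\theta=1$. Let $\mathfrak c\subset W(\pi)$ be the diagonal matrices that are constant along the rows of $\pi$. Since $\theta$ moves them by constants, it preserves $\mathfrak c$-weights. It therefore fixes the degree one element $E_k^{(1)}$, whose weight is nonzero.

By \eqref{eq:Y2} there is an element $h$ of degree $2$ and weight zero with $[h,E_k^{(r)}]=E_k^{(r+1)}$. The coordinates on $\cT$ show that $\theta h-h\in\mathfrak c+\C$. Hence $\theta E_k(u)=E_k(u+c_k)$ for some scalar $c_k$.

The symbols of $\sA_k$ and $\sB_k$ are coprime, since their coefficients are birational coordinates on $\Gr_\mu^{\overline{N\varpi_1}}$. So $\sA_k$ is the only monic polynomial of its degree for which $\sA_k E_k$ is a polynomial, and $\theta\sA_k(u)=\sA_k(u+c_k)$ for $k<n$. Finally, the coefficients of $\sA_n$ generate the centre, which $\theta$ preserves.
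\end{remark}

\end{document}
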